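# Renormalization of the Yang–Mills Schrödinger functional with Flow Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Schrödinger functional of four-dimensional SU(N) lattice gauge theory has a continuum limit to all orders of perturbation theory. Only the coupling constant has to be renormalized, and its renormalization is that of the infinite lattice. In particular there is no boundary counterterm. This was conjectured by Lüscher, Narayanan, Weisz and Wolff and had been verified up to two loops. The proof rests on the Flow Equations of the renormalization group, which give bounds up to the boundary, uniformly in the lattice spacing. The Slavnov–Taylor identities are then shown to determine all relevant boundary terms.

## 1 Introduction

The Flow Equations (FE) of the renormalization group [Pol84, KKS92] reduce perturbative renormalizability to inductive bounds. For Yang–Mills theory on $\mathbb R^4$ this program was carried out by Efremov, Guida and Kopper [EGK17] and by Fröb, Holland and Hollands [FHH16]. Renormalizability of lattice gauge theory is due to Reisz [Rei89]. These results concern space-times without boundary.

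The Schrödinger functional is the Euclidean amplitude between two prescribed field configurations. Symanzik [Sym81] found that in $\phi^4$ theory it needs additional counterterms on the boundary. Lüscher, Narayanan, Weisz and Wolff [LNWW92] conjectured that in Yang–Mills theory it needs none, since there is no gauge invariant, parity even operator of dimension at most three. Lattice computations of the running coupling have been built on this conjecture [LSWW94]. It was checked at one loop in [LNWW92, Sin95] and at two loops in [NW95, BWW00]. The all-order results known to us treat scalar fields: see [KS15] and, for the FE on a half space and on a lattice, [BK22, BK20].

Here we prove the conjecture for Wilson's action. The result has the following features.

i) It holds at every loop order, with a bare coupling that depends neither on the geometry nor on the boundary values.

ii) The boundary values need not be small or constant. It is enough that the classical solution be nondegenerate.

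iii) We verify this condition for the abelian fields of [LNWW92]. Hence the step scaling function of the Schrödinger functional coupling has a continuum limit to all orders.

The strategy is taken from [EGK17]. One bounds a theory in which the cutoff disturbs gauge invariance, and then uses the Slavnov–Taylor identities (STI) to fix the finitely many relevant terms. We write the STI at finite cutoff as in [Bec96, Cos11], with a boundary term of the kind studied in [CMR18]. Bulk and surface kernels are separated as in [BK22], and relevant parts are extracted in position space as in [GMR21]. Our compactness argument is modelled on [Sim97]. The new points are a field renormalization which acts only in the interior, and the proof that the STI leave no freedom on the boundary.

Our statements are perturbative. We do not include quarks, and we give no rate of convergence.

Section 2 introduces the Schrödinger functional, the FE and the STI. Section 3 contains the norms and the theorems. The bounds are proved in section 4, up to a uniqueness statement which is derived from the STI in section 5. In section 6 we remove the infrared cutoff. Appendix A proves two basic estimates, and appendix B treats the abelian backgrounds.

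## 2 The formalism

### 2.1 Notations

We set $\mathcal M=[0,T]\times(\mathbb R/L\mathbb Z)^3$ and $\widetilde{\mathcal M}=[0,T]\times\mathbb R^3$. Greek indices run from 0 to 3, Latin indices from 1 to 3. Fields take values in $\mathfrak{su}(N)$, $N\ge2$, with scalar product $(X,Y)=-2\operatorname{tr}XY$.

The lattice spacing $a$ is such that $T/a$ and $L/a$ are integers. A site, link or plaquette is **dynamical** if it is not contained in $\partial\mathcal M$. A smooth form gives a lattice form by evaluation at the midpoints of the cells. We call these values its **samples**. The lattice exterior derivative is $d$, the product $\langle\cdot,\cdot\rangle$ is $a^4$ times the sum over dynamical cells, and $d^*$ is the adjoint of $d$. For $a=0$ these symbols have their continuum meaning.

On forms which vanish on the nondynamical cells, $\square=dd^*+d^*d$ is diagonalized by **modes**. Their components are real combinations of $e^{i\mathbf p\mathbf x}\sin p_0x_0$, except that the time component of a 1-form carries $\cos p_0x_0$. Here $p_0\in\frac\pi T\mathbb N$ and $\mathbf p\in\frac{2\pi}L\mathbb Z^3$. The eigenvalue is $\hat p^2$, with $\hat p_\mu=\frac2a\sin\frac{ap_\mu}2$. The only zero modes are the constant time components. For fixed $p$ and small $a$, the lattice and continuum scalar products of modes agree. The transverse projection is $\Pi=1-d\,\square^{-1}d^*$.

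We fix a mass $M>0$. Constants $K$ may change from line to line, but they never depend on $a$ or on the flow parameter $\Lambda$.

### 2.2 The Schrödinger functional

Let $C,C'$ be smooth connections on the tori $x_0=0$ and $x_0=T$. The boundary links are fixed to be their parallel transporters. We write $U(x,\mu)=\exp aA_\mu(x+\frac a2\hat\mu)$. The boundary values of $A$ are then samples of smooth fields which converge to $C,C'$ in $C^\infty$. The Schrödinger functional is
$$
\mathcal Z=\int\prod_{\rm dynamical}dU\;e^{-S_W/g_0^2},\qquad S_W=\sum_{\mathsf P}2w_{\mathsf P}\operatorname{Re}\operatorname{tr}(1-U_{\mathsf P}),\tag1
$$
where $w_{\mathsf P}=\frac12$ for plaquettes in $\partial\mathcal M$ and $w_{\mathsf P}=1$ otherwise.

Let $H\subset SU(N)$ be a closed subgroup, possibly trivial, which commutes with $C$. The integrand is invariant under the group $\mathcal G$ of gauge transformations equal to 1 at $x_0=T$ and to a constant in $H$ at $x_0=0$. Its Lie algebra is spanned by the functions vanishing on $\partial\mathcal M$ and the functions $(1-x_0/T)h$, $h\in\operatorname{Lie}H$.

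**Definition 1.** A **background** is a smooth solution $B$ of the Yang–Mills equations on $\mathcal M$ with boundary values $C,C'$. Consider the Hessian of $\frac14\int(F_{\mu\nu},F_{\mu\nu})$ at $B$, on 1-forms in $W^{1,2}$ with vanishing tangential boundary values. We call $B$ **nondegenerate** if the kernel consists of the forms $D_Bc=dc+[B,c]$ with $c\in\operatorname{Lie}\mathcal G\cap W^{2,2}$.

Let $U_a$ be a critical point of $S_W$ which is nondegenerate modulo $\mathcal G$. Perturbation theory is defined as usual. One inserts into (1) a gauge condition transversal to the orbit of $U_a$, together with its Faddeev–Popov determinant, and expands by Laplace's method. Determinants are taken in absolute value. Up to a factor depending only on the lattice, on $H$ and on $g_0$, the result is $e^{-\Gamma}$ with
$$
\Gamma=g_0^{-2}\Gamma_0+\Gamma_1+g_0^2\Gamma_2+\dots\tag2
$$
If $U_a$ is the unique minimum up to symmetries, this is the asymptotic expansion of (1).

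We use two standard properties of finite-dimensional Laplace expansions. They are invariant under changes of variables, so (2) is independent of the gauge condition, even of one depending formally on $g_0^2$. They can also be computed in stages, provided the inner Hessian is nondegenerate.

### 2.3 Generating functionals and Flow Equations

We use four fields $\phi=(A,c,\gamma,\omega)$, of ghost numbers $0,1,-1,-2$ and dimensions
$$
[A]=[c]=1,\qquad[\gamma]=[\omega]=2 .
$$
The fields $A$ and $c$ live on all links and sites, and their boundary values are arbitrary. The sources $\gamma$ and $\omega$ live on the dynamical links and sites. The fields $c$ and $\gamma$ anticommute, and all derivatives are left derivatives. The nilpotent BRST transformation is
$$
sU(x,\mu)=U(x,\mu)c(x+a\hat\mu)-c(x)U(x,\mu),\qquad sc=-\tfrac12[c,c].
$$

Let $\hbar=g^2$ be the renormalized coupling. Let $Z_1,Z_2,Z_3\in1+\hbar\,\mathbb R[[\hbar]]$ and $g_0^2=g^2/Z_1$. We put
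$$
(\tilde A,\tilde\gamma,\tilde c,\tilde\omega)=(Z_2A,\;Z_2^{-1}\gamma,\;Z_3c,\;Z_3^{-1}\omega)\quad\text{on dynamical cells},
$$
and $(\tilde A,\tilde c)=(A,c)$ on $\partial\mathcal M$. Thus **the boundary values are not rescaled**. With $J$ the density of Haar measure, the action is
$$
S=Z_1S_W(\tilde A)+\langle\tilde\gamma,s\tilde A\rangle+\langle\tilde\omega,s\tilde c\rangle-\hbar\sum_{\rm dynamical}\log J(a\tilde A).\tag3
$$
Its quadratic part at $\hbar=0$ is $S_2=\frac12\|dA\|^2+\langle\gamma,dc\rangle$, where the norm includes the boundary plaquettes with their weights. We put $V=S-S_2$.

Fix a smooth radial function with values in $[0,1]$, equal to 1 for $|p|\le1$ and to 0 for $|p|\ge2$. Let $\sigma$ be its value at $p/\Lambda$, regarded as a multiplier on modes. With $G=(1-\sigma)\square^{-1}$, the Landau gauge propagator $P=P^\Lambda$ is described by
$$
\Delta_P=\tfrac12\langle\delta_A,G\Pi\,\delta_A\rangle-\langle\delta_c,Gd^*\delta_\gamma\rangle .\tag4
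$$
The derivatives act on dynamical cells only. The second term is the ghost propagator, the antighost entering through $\gamma=d\bar c$.

We extend $P$ to a smooth kernel. Choose a smooth hypercubic function $\chi$ with support in $(-\frac{3\pi}2,\frac{3\pi}2)^4$ and $\sum_{n\in\mathbb Z^4}\chi(p+2\pi n)=1$. On $\mathbb R^4$ let $P$ have the symbols
$$
\chi(ap)(1-\sigma)\,\frac{\delta_{\mu\nu}-\hat p_\mu\hat p_\nu/\hat p^2}{\hat p^2},\qquad \chi(ap)(1-\sigma)\,\frac{-i\hat p_\mu}{\hat p^2}.
$$
On $\widetilde{\mathcal M}$ we add the images under reflections in the boundary, with the parities of the modes. On $\mathcal M$ we also sum over the spatial periods.

We take this as the definition of $P^\Lambda$ for all $\Lambda$. For $a\Lambda\le\frac12$ its samples are the kernels in (4). It vanishes at $\Lambda=\Lambda_0:=10/a$.

The symbol of $\dot P=\Lambda\partial_\Lambda P$ is supported in $\Lambda\le|p|\le2\Lambda$, and $|\hat p|\ge|p|/K$ on the support of $\chi(ap)$. So for field labels $\tau,\tau'$ and all $\alpha,r$,
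$$
|\partial^\alpha\dot P_{\tau\tau'}(x)|\le K\Lambda^{[\tau]+[\tau']+|\alpha|}(1+\Lambda|x|)^{-r}.\tag5
$$
For $\Lambda\ge M$ the sum $\dot P^\partial(x,y)$ of the reflected images obeys the same bound, with $|x-y|+\operatorname{dist}(x,\partial\widetilde{\mathcal M})$ in place of $|x|$. At fixed $\Lambda$, $\dot P$ converges in Schwartz space as $a\to0$.

The effective interaction is defined, up to a field independent term which we discard, by
$$
e^{-V^\Lambda/\hbar}=e^{\hbar\Delta_P}e^{-V/\hbar},\qquad V^\Lambda=\sum_{l,n}\hbar^lV^\Lambda_{l,n}.
$$
Here $n$ is the degree in the fields. Each $V^\Lambda_{l,n}$ is a finite sum of connected graphs, and it makes sense on the infinite lattice as well. We regard it as a function of smooth fields which depends only on their samples. With $\{F,F'\}_{\dot P}=\Delta_{\dot P}(FF')-(\Delta_{\dot P}F)F'-F\Delta_{\dot P}F'$, the FE reads
$$
\Lambda\partial_\Lambda V^\Lambda_{l,n}=\Delta_{\dot P}V^\Lambda_{l-1,n+2}-\tfrac12\sum_{\substack{l_1+l_2=l\\ n_1+n_2=n+2}}\{V^\Lambda_{l_1,n_1},V^\Lambda_{l_2,n_2}\}_{\dot P},\qquad V^{\Lambda_0}=V.\tag6
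$$

The functional $V^\Lambda$ has ghost number zero. It is invariant under global SU(N), charge conjugation and the lattice symmetries, including reflections. In particular $V^\Lambda_{l,1}=0$. Since also $V^\Lambda_{0,2}=0$, the right side of (6) contains only terms which precede $(l,n)$ lexicographically.

### 2.4 Slavnov–Taylor identities

Let $\mathbf\Delta_\sigma=\langle\delta_A,\sigma\delta_\gamma\rangle+\langle\delta_c,\sigma\delta_\omega\rangle$. For even $F,F'$ put
$$
(F,F')_\sigma=\mathbf\Delta_\sigma(FF')-(\mathbf\Delta_\sigma F)F'-F\mathbf\Delta_\sigma F' .
$$
Let $Q$ be the odd derivation with
$$
QA=dc,\qquad Qc=0,\qquad Q\gamma=d^*dA,\qquad Q\omega=-d^*\gamma .
$$
Let $s_\partial$ be the part of $s$ which acts on the boundary values, and let $s'$ be its nonlinear part.

**Proposition 2.** For $a\Lambda\le\frac12$,
$$
(Q+Y)V^\Lambda+\tfrac12(V^\Lambda,V^\Lambda)_\sigma+s'S_2=\hbar\,\mathbf\Delta_\sigma V^\Lambda .\tag7
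$$
Here $Y=s'-[\Delta_P,s'S_2]$ is an odd derivation, independent of $\hbar$, whose coefficients are at least quadratic in the boundary values. At $A=0$ and constant $c$ it acts only on $c$, by
$$
Yc=\kappa-\sigma\kappa,\qquad\kappa=-\tfrac12[c,c].\tag8
$$
On the infinite lattice (7) holds without the terms $Y$ and $s'S_2$.

Note that $\sigma\kappa$ is a finite sum of modes and vanishes on $\partial\mathcal M$.

**Proof.** Let first $Z_2=Z_3=1$. The first three terms of (3) are annihilated by $s$. Haar measure is invariant and $\mathfrak{su}(N)$ is unimodular, so the action of $s$ on the dynamical variables has no divergence. Hence
$$
(\hbar\mathbf\Delta_1-s_\partial)e^{-S/\hbar}=0 .
$$
The rescaling by $Z_2,Z_3$ commutes with $\mathbf\Delta_1$ and $s_\partial$, so this holds in general. The linear part of $s$ annihilates $S_2$. Conjugation with $e^{-S_2/\hbar}$ therefore gives
$$
(\hbar\mathbf\Delta_1-Q-s'+\hbar^{-1}s'S_2)\,e^{-V/\hbar}=0 .
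$$

Now apply $e^{\hbar\Delta_P}$. From (4),
$$
[\Delta_P,Q]=\langle\delta_A,(1-\sigma)\Pi\,\delta_\gamma\rangle+\langle\delta_A,dGd^*\delta_\gamma\rangle+\langle\delta_c,(1-\sigma)\delta_\omega\rangle=\mathbf\Delta_{1-\sigma}.
$$
The operator $s'$ commutes with $\Delta_P$, and $s'S_2$ is of degree at most one in the dynamical variables. Thus
$$
(\hbar\mathbf\Delta_\sigma-Q-Y+\hbar^{-1}s'S_2)\,e^{-V^\Lambda/\hbar}=0,
$$
which is (7).

At $A=0$ we have $s'A=0$. Let $\kappa^\partial$ equal $\kappa$ on the boundary sites and 0 elsewhere. Then $Yc=\kappa^\partial-Gd^*d\kappa^\partial$. For constant $\kappa$ we have $d^*d\kappa^\partial=-\square(\kappa-\kappa^\partial)$, and (8) follows.

Finally take finitely supported fields in the middle of $\mathcal M$, and let $T,L\to\infty$ at fixed $a$ and $\Lambda$. All graphs converge because their lines decrease rapidly. This gives the last statement. ■

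## 3 Bounds

### 3.1 Weighted norms

The theories on $\mathcal M$ and on the infinite lattice are estimated together. For field labels $\tau=(\tau_1,\dots,\tau_n)$ and multi-indices $\alpha=(\alpha_1,\dots,\alpha_n)$ we write
$$
\partial^\alpha\phi_\tau=\prod_i\partial^{\alpha_i}\phi_{\tau_i}(x_i),\qquad[\tau\alpha]=\sum_i\big([\tau_i]+|\alpha_i|\big).
$$
We denote by $\operatorname{diam}$ the diameter of $\{x_1,\dots,x_n\}$, and by $\operatorname{dist}$ the distance of this set from $\partial\widetilde{\mathcal M}$.

**Definition 3.** A **vertex** of degree $n\ge2$ is a pair $F=(F^\infty,F^{\mathcal M})$ of polynomials, in Schwartz fields on $\mathbb R^4$ and in smooth fields on $\mathcal M$ respectively, which has a representation
$$
F^\infty=\sum_{\tau,\alpha}\int_{\mathbb R^{4n}}d\nu_{\tau\alpha}\,\partial^\alpha\phi_\tau,\qquad
F^{\mathcal M}=\sum_{\tau,\alpha}\int_{\widetilde{\mathcal M}^n/L\mathbb Z^3}(d\nu_{\tau\alpha}+d\nu'_{\tau\alpha})\,\partial^\alpha\phi_\tau ,
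$$
with $|\alpha_i|\le3$. The bulk measures $\nu$ are invariant under simultaneous translations by $a\mathbb Z^4$, and the surface measures $\nu'$ under those by $a\mathbb Z^3$. We define
$$
\begin{aligned}
\|F\|_{\Lambda,r}=\inf\sum_{\tau,\alpha}\Big\{&\Lambda^{[\tau\alpha]-4}\int_{\rm vol}(1+\Lambda\operatorname{diam})^{r+1}d|\nu_{\tau\alpha}|\\
&+\Lambda^{[\tau\alpha]-3}\int_{\rm area}(1+\Lambda\operatorname{diam}+\Lambda\operatorname{dist})^r\,d|\nu'_{\tau\alpha}|\Big\},
\end{aligned}
$$
where the infimum runs over all representations.

Here $\int_{\rm vol}$ is $a^{-4}$ times the integral over $x_1\in[0,a)^4$, and $\int_{\rm area}$ is $a^{-3}$ times the integral over $\mathbf x_1\in[0,a)^3$. By invariance any other point can replace $x_1$. With a constant $k_\Lambda$ independent of $n$ and $a$,
$$
|F^{\mathcal M}(\phi)|\le k_\Lambda\|F\|_{\Lambda,0}\|\phi\|_\Lambda^n,\qquad\|\phi\|_\Lambda=\max_{\tau,\,|\alpha|\le3}\Lambda^{-[\tau]-|\alpha|}\sup|\partial^\alpha\phi_\tau| .\tag9
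$$

**Definition 4.** The space $\mathcal R$ of **relevant vertices** consists of the pairs
$$
\Big(\int_{\mathbb R^4}f,\ \int_{\mathcal M}f+\int_{\partial\mathcal M}f'\Big).
$$
Here $f,f'$ are polynomials in the fields and their derivatives, of degree at least two and of dimension at most 4 and 3 respectively. Their coefficients are constant, those of $f'$ on each boundary component.

The space $\mathcal R$ is finite dimensional, and its elements are determined by their second component. We fix finitely many test fields such that $|F|_*$, the sum of the absolute values of $F^{\mathcal M}$ on them, is a norm on $\mathcal R$. Then $\|R\|_{\Lambda,r}\le K|R|_*$ for $R\in\mathcal R$ and $\Lambda\ge M$.

The next two lemmas are proved in appendix A. All scales lie in $[M,\Lambda_0]$, and $K$ does not depend on the degrees.

**Lemma 5.** For vertices $F,F'$ of degrees $n,n'$, with $n\geq4$ in the first inequality,
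$$
\|\Delta_{\dot P}F\|_{\Lambda,r}\le Kn^2\|F\|_{\Lambda,2r},\qquad\|\{F,F'\}_{\dot P}\|_{\Lambda,r}\le Knn'\|F\|_{\Lambda,r}\|F'\|_{\Lambda,r}.
$$

**Lemma 6.** Let $\Lambda'\le\Lambda\le\Lambda''$. If $n\ge5$, then $\|F\|_{\Lambda',r}\le(\Lambda'/\Lambda)^{n-4}\|F\|_{\Lambda,r}$. If $n\le4$, then $F=R+F'$ with $R\in\mathcal R$, the decomposition being independent of $\Lambda',\Lambda''$, and
$$
\|R\|_{\Lambda'',r}\le K\|F\|_{\Lambda,r+6},\qquad\|F'\|_{\Lambda',r}\le K\frac{\Lambda'}\Lambda\|F\|_{\Lambda,r+6}.
$$

Evaluated on plane waves of total momentum zero, $F^\infty$ has a value per unit volume which is smooth in the momenta. We call it the amplitude and single out three of its Taylor coefficients at zero:

- $\rho_1$ is the coefficient of $p_1^2$ in the $A_2A_2$ amplitude;
- $\rho_2$ is the coefficient of $p_1$ in the $\gamma_1c$ amplitude;
- $\rho_3$ is the value of the $\omega cc$ amplitude.

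They are normalized to be 1 on $\frac12\|dA\|^2$, $\langle\gamma,dc\rangle$ and $-\frac12\langle\omega,[c,c]\rangle$ respectively. They are dimensionless, so $|\rho_i(F)|\le K\|F\|_{\Lambda,1}$.

We say that vertices **converge** as $a\to0$ if both components converge as multilinear forms on test fields. A family bounded in all norms $\|\cdot\|_{\Lambda,r}$, at fixed $\Lambda$, has a convergent subsequence. For such families the weights give uniform decay away from the diagonal. Hence the $\rho_i$, and contractions with convergent Schwartz kernels or finite sums of modes, pass to the limit.

### 3.2 Theorems

**Hypothesis RC.** For $l\ge1$ and $i=1,2,3$ we impose $\rho_i(V^M_l)=0$.

These conditions refer to the infinite lattice only. Nothing is imposed on the boundary. We fix a maximal loop order $\bar l$ and put
$$
\epsilon=\frac1{6\bar l+6},\qquad\theta_{l,n}=\epsilon\,(n-2+3l).
$$
For $l\le\bar l$ we have $\theta_{l,n}\le\frac12\max(1,n-4)$.

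**Theorem 1.** Hypothesis RC determines $Z_1,Z_2,Z_3$ uniquely. Their coefficients depend on $aM$ but not on $T$ or $L$. For all $l\le\bar l$ and $r$ there is $K$ such that, for all $n\ge2$, small $a$ and $M\le\Lambda\le\Lambda_0$,
$$
\|V^\Lambda_{l,n}\|_{\Lambda,r}\le K^n(\Lambda/M)^{\theta_{l,n}} .
$$

**Theorem 2.** For every $\Lambda\ge M$, each $V^\Lambda_{l,n}$ converges as $a\to0$.

**Theorem 3.** Let $B$ be a nondegenerate background. For small $a$ there is a critical point $U_a=\exp aB_a$ of $S_W$, nondegenerate modulo $\mathcal G$, with $B_a\to B$ in $C^1$. Let $\Gamma_a(B)$ be its expansion (2), rewritten in powers of $g^2$ by $g_0^2=g^2/Z_1$.

a) If $B'$ is a second nondegenerate background with the same group $H$, every coefficient of $\Gamma_a(B)-\Gamma_a(B')$ converges as $a\to0$.

b) If $B$ depends smoothly on a parameter $\eta$, with $H$ fixed, then locally $U_a$ can be chosen smooth in $\eta$, and the $\eta$-derivatives of all coefficients of $\Gamma_a(B)$ converge.

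The backgrounds of [LNWW92] are
$$
B_0=0,\qquad B_k=\frac iL\operatorname{diag}\Big[\Big(1-\frac{x_0}T\Big)\varphi+\frac{x_0}T\varphi'\Big],\tag{10}
$$
where $\sum_j\varphi_j=0$ and $\varphi_1<\dots<\varphi_N<\varphi_1+2\pi$, and likewise for $\varphi'$. For $T\ge L$ they are nondegenerate, with $H$ the diagonal subgroup (appendix B). We shall see that $U_a=\exp aB$ for them.

Take $T=L$ and a curve $\varphi(\eta),\varphi'(\eta)$ along which the classical action is not stationary. The running coupling is $\bar g^2(L)=\partial_\eta\Gamma_0/\partial_\eta\Gamma$. The step scaling function expresses $\bar g^2(2L)$ through $\bar g^2(L)$ at the same $g_0$ and $a$.

**Corollary 7.** Every perturbative coefficient of the step scaling function converges as $a/L\to0$.

**Proof.** By theorem 3, both $\bar g^2(L)$ and $\bar g^2(2L)$ are series $g^2+O(g^4)$ with convergent coefficients, and $Z_1$ is the same for both. Eliminate $g^2$. ■

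## 4 Proof of Theorems 1 and 2

The two theorems are proved together by induction on $l$.

### 4.1 Tree level

Let $I$ be $V$ at $\hbar=0$, and let $I'$ be its gradient on the dynamical cells. For continuous fields with $A\in C^1$, put
$$
|\phi|_\Lambda=\max\Big(\max_\tau\Lambda^{-[\tau]}\sup|\phi_\tau|,\ \Lambda^{-2}\sup|\partial A|\Big).
$$
Anticommuting fields take values in a finite Grassmann algebra. Their size is immaterial, since its generators can be rescaled.

**Lemma 8.** There is $\epsilon_0>0$, independent of $a$ and $\Lambda$, such that for $|\phi|_\Lambda\le\epsilon_0$ the equation
$$
\Phi=\phi-PI'(\Phi)\tag{11}
$$
has a unique solution with $|\Phi|_\Lambda\le2\epsilon_0$. It is analytic in $\phi$, and $1+PI''(\Phi)$ is invertible. Moreover
$$
V^\Lambda_0(\phi)=I(\Phi)+\tfrac12\langle I'(\Phi),PI'(\Phi)\rangle,\qquad DV_0^\Lambda(\phi)=DI(\Phi).\tag{12}
$$
As $a\to0$ these quantities converge to those of the continuum interaction. The latter consists of the cubic and quartic Yang–Mills terms and $\langle\gamma,[A,c]\rangle-\frac12\langle\omega,[c,c]\rangle$.

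**Proof.** The action is a sum over cells of analytic functions of $aA$, $ac$, $a^2\gamma$, $a^2\omega$. The part of $\delta_AI$ quadratic in $A$ vanishes on constant fields, so it is $O(\sup|A|\sup|\partial A|)$. Hence for small $|\phi|_\Lambda$,
$$
|\delta_AI|+|\delta_cI|\le K\Lambda^3|\phi|_\Lambda^2,\qquad|\delta_\gamma I|\le K\Lambda^2|\phi|^2_\Lambda .
$$
Integrate (5) over positions and over the scales above $\Lambda$. On bounded functions, $P_{AA}$ has norm at most $K\Lambda^{-2}$, while $\partial P_{AA}$ and $P_{c\gamma}$ have norm at most $K\Lambda^{-1}$. So $|PI'(\phi)|_\Lambda\le K|\phi|^2_\Lambda$, and (11) is an analytic contraction. Formula (12) is the leading term of Laplace's method.

On the continuum solution, the lattice expression $I'$ converges uniformly to the continuum one. The kernel $\dot P$ gives convergent Riemann sums at each scale, and the integral over the scales is dominated. So the continuum solution satisfies (11) up to $o(1)$, and the contraction property gives convergence. ■

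Equation (11) can equally be read as an equation for lattice fields, with difference quotients in the norm. The same argument applies degree by degree on the infinite lattice. This proves theorem 2 for $l=0$.

### 4.2 The bare interaction

Let $l\ge1$, and assume both theorems at lower orders. The symbol of $\dot P$ vanishes near the points of $\frac{2\pi}a\mathbb Z^4$. So the quadratic term in (6) has zero amplitude near zero momenta, and hypothesis RC reads
$$
\rho_i(V^{\Lambda_0}_l)=\int_M^{\Lambda_0}\rho_i(\Delta_{\dot P}V^\Lambda_{l-1})\,\frac{d\Lambda}\Lambda .
$$
By (3), the three values $\rho_i(V^{\Lambda_0})$ are $Z_1Z_2^2-1$, $Z_3/Z_2-1$ and $Z_3$. The order $\hbar^l$ of the $Z_i$ is therefore determined, and it is determined by the infinite lattice.

The integrand involves vertices of degree at most five, and $\theta_{l-1,5}=3\epsilon l$. By induction, the coefficient of $\hbar^l$ in $Z_i$ is $O((\Lambda_0/M)^{3\epsilon l})$.

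Now $V$ is a sum over cells of analytic functions of $aA$, $ac$, $a^2\gamma$, $a^2\omega$. The sum on $\mathcal M$ differs from that on the infinite lattice only within distance $a$ of the boundary. The difference, which includes the effect of not rescaling the boundary values, is represented by surface measures. Consequently, also for $l=0$,
$$
\|V^{\Lambda_0}_{l,n}\|_{\Lambda_0,r}\le K^n(\Lambda_0/M)^{3\epsilon l}.\tag{13}
$$

### 4.3 Irrelevant and relevant terms

At fixed $l$ and $a$ put
$$
m_a=\sum_{n\le4}|V^M_{l,n}|_*,\qquad\beta_{l,n}=n\sup_{M\le\Lambda\le\Lambda_0}(\Lambda/M)^{-\theta_{l,n}}\|V^\Lambda_{l,n}\|_{\Lambda,r}.
$$

**Lemma 9.** If $l\ge1$, then $\beta_{l,n}\le K_{n,r}(1+m_a)$ for all $n,r$. If $l\ge0$ and $m_a$ is bounded, then theorem 1 holds at order $l$.

**Proof.** We ascend in $n$, treating all $r$ together. The exponents $\theta$ add up in the quadratic term of (6), and $\theta_{l-1,n+2}<\theta_{l,n}$. By lemma 5, the right side of (6) is bounded by $(\Lambda/M)^{\theta_{l,n}}$ times constants already controlled. For $l\ge1$ these are at most linear in the constants of order $l$.

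*Relevant terms, $n\le4$.* Let $F_j$ be the integral of the right side of (6) over $2^jM\le\Lambda\le2^{j+1}M$, with measure $d\Lambda/\Lambda$ and cut off at $\Lambda_0$. Use lemma 6 to write $F_j=R_j+F_j'$ at the scale $2^jM$, and $V^{\Lambda_0}_{l,n}=R_V+V'$ at the scale $\Lambda_0$. Put $R=R_V-\sum_jR_j$. For $2^kM\le\Lambda\le2^{k+1}M$,
$$
V^\Lambda_{l,n}-R=\sum_{j<k}R_j-\sum_{j\ge k}F_j'+V'+\big(V^\Lambda_{l,n}-V^{2^kM}_{l,n}\big).
$$
Since $0<\theta_{l,n}\le\frac12$, both sums are geometric. With (13), the right side has norm at most $K(\Lambda/M)^{\theta_{l,n}}$ times one plus the previous constants. Taking $\Lambda=M$ bounds $|R|_*$ by $m_a$ and these constants. This gives the assertion for $n\le4$.

*Irrelevant terms, $n\ge5$.* Integrate (6) downwards from $\Lambda_0$ and use lemma 6. Since $\theta_{l,n}\le\frac12(n-4)$, the integration gives a factor $2/(n-4)\le10/n$. Denoting by $\beta'$ the constants with $2r$ in place of $r$, we get
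$$
\beta_{l,n}\le K^n+Kn\,\beta'_{l-1,n+2}+K\sum_{\substack{l_1+l_2=l\\n_1+n_2=n+2}}\beta_{l_1,n_1}\beta_{l_2,n_2}.\tag{14}
$$
This proves the first statement.

Let now $m_a$ be bounded, and put $f_l(z)=\sum_{n\le\bar n}\beta_{l,n}z^{n-2}$. By (14), for small $z\ge0$,
$$
f_0\le h_0+Kf_0^2,\qquad f_l\le h_l+2Kf_0f_l\quad(l\ge1).
$$
The series $h_l$ collect the terms with $n\le4$, the bare terms and the lower orders. They are independent of $a$ and $\bar n$, they converge near zero, and $h_0(0)=f_0(0)=0$. By continuity $f_0\le2h_0$ near zero, and then $f_l\le2h_l$ near zero. Hence $\beta_{l,n}\le K^n$. ■

For $l=0$, $m_a$ is bounded by lemma 8. This starts the induction.

### 4.4 Boundedness and convergence

Let $l\ge1$. We introduce families $X^\Lambda=\sum_{n\ge2}X^\Lambda_n$, $\Lambda\ge M$, in two ways.

1. If $m_a\to\infty$ along a sequence, let $X$ be a limit point of $V_l/m_a$.
2. If $m_a$ is bounded, let $X$ be the difference of two limit points of $V_l$.

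By lemma 9 the families are bounded, and by (6) they are equicontinuous in $\Lambda$. So limit points exist, simultaneously for all $n$ and $\Lambda$. All terms built from lower orders converge by the induction hypothesis, and hence drop out in both cases. From now on $V_0$ denotes the continuum tree functional. The family $X$ has the following properties.

(a) It has ghost number zero. It is invariant under SU(N), charge conjugation and the point symmetries of the lattice.

(b) Both components satisfy $\Lambda\partial_\Lambda X=-\{V_0,X\}_{\dot P}$. In particular, $X_n$ is independent of $\Lambda$ if the lower degrees of the same component vanish.

(c) $\rho_i(X^M)=0$ for $i=1,2,3$.

(d) There are $R^\Lambda_n\in\mathcal R$, zero for $n\ge5$, such that $X_n^\Lambda-R_n^\Lambda\to0$ on test fields as $\Lambda\to\infty$.

(e) The continuum identity
$$
(Q+Y)X+(V_0,X)_\sigma=0\tag{15}
$$
holds in three cases: on $\mathbb R^4$, with $Y=0$; on $\mathcal M$ in degree two; and on $\mathcal M$ at $A=0$ and constant $c$.

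For (d), apply lemma 6 with $\Lambda'=M$ before taking the limit. The remainder is $O(\Lambda^{-1/2})$.

For (e), take the order $\hbar^l$ of (7). The field $Q\phi$ consists of samples of smooth fields which converge in $C^\infty$. The operator $Y$ does not contribute in degree two. In the third case, by (8), it is the derivative along a smooth convergent field.

**Proposition 10.** A family with the properties (a)–(e) vanishes.

This is proved in section 5. In the first case we would have $\sum_{n\le4}|X_n^M|_*=1$, a contradiction. So $m_a$ is bounded, and lemma 9 gives theorem 1 at order $l$. The second case shows that the limit point is unique, which is theorem 2 at order $l$. ■

## 5 Determination of the relevant terms by the STI

We now prove proposition 10. The invariant bilinear form on $\mathfrak{su}(N)$ is unique up to a factor. The invariant trilinear forms are spanned by $\operatorname{tr}XYZ$ and $\operatorname{tr}XZY$, and charge conjugation leaves only $(X,[Y,Z])$.

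### 5.1 The bulk terms

Suppose $X^\infty\neq0$, and let $n$ be its lowest degree. By (b), $X_n^\infty$ is independent of $\Lambda$. By (d) it is then a local functional of dimension at most four, so $n\le4$. By (15), $QX^\infty_n=0$.

*Degree two.* The symmetries allow a multiple of $\langle\gamma,dc\rangle$, which vanishes because $\rho_2=0$. They also allow an $AA$ amplitude
$$
y_0\delta_{\mu\nu}+y_1p^2\delta_{\mu\nu}+y_2p_\mu p_\nu+y_3\delta_{\mu\nu}p_\mu^2 .
$$
It must be transverse, so $y_0=y_3=0$ and $y_2=-y_1$. Then $\rho_1=0$ gives $y_1=0$.

*Degree three.* The terms with ghosts are $y_4\langle\gamma,[A,c]\rangle+y_5\langle\omega,[c,c]\rangle$. Now $\rho_3=0$ gives $y_5=0$. The $\gamma cc$ component of $QX_3^\infty$ is then a multiple of $y_4\langle\gamma,[dc,c]\rangle$, so $y_4=0$.

The $AAA$ amplitude is an affine function of two independent momenta, and it is transverse in each leg. Differentiate the transversality relation at zero momentum of that leg. The amplitude vanishes when either of the two momenta vanishes, so it is zero.

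*Degree four.* The only term is a constant $AAAA$ amplitude. It is transverse and hence zero.

Thus $X^\infty=0$.

### 5.2 The quadratic boundary terms

By (b) and (d), $X_2$ belongs to $\mathcal R$ and is independent of $\Lambda$. Its bulk part vanishes, so it is a boundary integral of dimension at most three. On each boundary component, the symmetries reduce its density to
$$
b_1(A_0,A_0)+b_2(A_k,A_k)+b_3(A_0,\partial_0A_0)+b_4(A_k,\partial_0A_k)+b_5(A_k,\partial_kA_0)+b_6(\gamma_0,c),
$$
up to tangential derivatives. The Chern–Simons term is excluded by reflections.

By (15), $QX_2=0$. Put $E_k=\partial_0A_k-\partial_kA_0$, so that $Q\gamma_0=\partial_kE_k$. The boundary values of $A$, $c$ and their normal derivatives are arbitrary. So each of the following pairs gives a separate condition.

| pair of fields | condition |
|---|---|
| $A_0,\ \partial_0c$ | $b_1=0$ |
| $A_k,\ c$ | $b_2=0$ |
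| $\partial_0A_0,\ \partial_0c$ | $b_3=0$ |
| $A_k,\ \partial_0c$ | $b_4+b_5=0$ |
| $\partial_0A_k,\ c$ | $b_4-b_6=0$ |

One constant $b$ remains on each component:
$$
X_2^{\mathcal M}=\int_{\partial\mathcal M}b\,\big[(A_k,E_k)+(\gamma_0,c)\big].\tag{16}
$$

### 5.3 The renormalization of the boundary values

The term (16) corresponds to a rescaling of the boundary values, the analogue of Symanzik's additional counterterm. It is excluded by the nonlinear part of the STI.

Take the degree three part of (15) at $A=\omega=0$, with $c$ constant and $\gamma$ arbitrary:
$$
QX_3^\Lambda+YX_2+(V_{0,3},X_2)_\sigma=0 .
$$
We let $\Lambda\to\infty$ in each of the three terms.

*First term.* Since $dc=0$, it equals $-\langle d^*\gamma,\delta_\omega X_3^\Lambda\rangle$ and involves only the $\omega cc$ component. This monomial has dimension four. So it enters $R_3^\Lambda$ only through the bulk density, and without derivatives. Its coefficient tends to zero by (d), because $X^\infty=0$. Hence the first term tends to zero.

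*Second term.* By (8), $Yc=-\frac12[c,c]$ on $\partial\mathcal M$. Since $Y$ and $\gamma$ are odd,
$$
YX_2=\tfrac12\int_{\partial\mathcal M}b\,(\gamma_0,[c,c]).
$$

*Third term.* Here $V_{0,3}$ is the cubic part of the continuum interaction. We have $\delta_\omega X_2=0$, and $\delta_AX_2=0$ at $A=0$. The term $\langle\delta_cX_2,\sigma\delta_\omega V_{0,3}\rangle$ vanishes because scalar modes vanish on the boundary. Since $\delta_AV_{0,3}=-[\gamma,c]$, there remains
$$
\langle\delta_AV_{0,3},\sigma\delta_\gamma X_2\rangle=-\int_{\partial\mathcal M}b\,(\sigma[\gamma_0,c],c)\ \longrightarrow\ -\int_{\partial\mathcal M}b\,(\gamma_0,[c,c]).
$$
The limit holds because $\sigma$ acts on time components through cosine modes. It is therefore an approximate identity up to the boundary.

The sum is $-\frac12\int_{\partial\mathcal M}b\,(\gamma_0,[c,c])$, and it must vanish for all $\gamma_0$ and $c$. So $b=0$ on both components, and $X_2=0$.

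### 5.4 The remaining terms

Now $X_3$ is independent of $\Lambda$, and hence is a boundary integral of dimension three. Its density has the form $t^{\mu\nu\lambda}(A_\mu,[A_\nu,A_\lambda])$ with $t$ totally antisymmetric. Every component of $t$ changes sign under some spatial reflection, so $X_3=0$.

There is no relevant boundary term of degree $n\ge4$. By (b), (d) and induction on $n$, all $X_n$ vanish. This proves proposition 10. ■

## 6 Proof of Theorem 3

We use theorems 1 and 2 to reduce (1) to an integral whose dimension does not depend on $a$.

### 6.1 Extension of the boundary values

We construct a smooth field $B^0_a$ which has the prescribed samples on $\partial\mathcal M$ and satisfies $d^*dB^0_a=0$ on dynamical links.

Expand the boundary samples in lattice Fourier series. For $\mathbf p\ne0$, split each coefficient into a transverse part and a gradient. Continue the transverse parts with the factors
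$$
\frac{\sinh\varkappa(T-x_0)}{\sinh\varkappa T},\qquad\frac{\sinh\varkappa x_0}{\sinh\varkappa T},\qquad\text{where}\quad\frac2a\sinh\frac{a\varkappa}2=|\hat{\mathbf p}| .
$$
Interpolate the potentials of the gradient parts linearly in $x_0$, and apply $d$. Interpolate the terms with $\mathbf p=0$ linearly. Let $B_a^0$ be the real part of the sum.

The coefficients decay rapidly, uniformly in $a$, and $\varkappa\le|\mathbf p|$. So $B_a^0$ converges in $C^\infty(\mathcal M)$ to a field $B^0$.

Let $\lambda$ be the smooth solution of $d^*d\lambda=d^*(B-B^0)$ which vanishes on $\partial\mathcal M$. After adding $d\lambda$ to $B^0_a$ we have
$$
q:=B-B^0,\qquad d^*q=0,\qquad q_k|_{\partial\mathcal M}=0 .
$$

### 6.2 Choice of the gauge

Call a mode **low** if $|p|\le\Lambda_1$. Let $\mathcal E$ be spanned by the low scalar modes and the functions $(1-x_0/T)h$, $h\in\operatorname{Lie}H$. Let $\jmath$ be a linear map from $\mathcal E$ to the low 1-forms. Extend it by $\jmath e=de$ on the other scalar modes $e$, and put $\ell(u)=(\langle u,\jmath e\rangle)_e$.

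**Lemma 11.** One can choose $\Lambda_1$ and $\jmath$ as follows. For every $u\in W^{1,2}$ with vanishing tangential boundary values there is exactly one $c\in\operatorname{Lie}\mathcal G\cap W^{2,2}$ with $\ell(D_Bc)=\ell(u)$.

**Proof.** On the modes which are not low, $\square^{-1}d^*[B,\cdot]$ has norm $O(1/\Lambda_1)$ in $W^{1,2}$. For large $\Lambda_1$, the equations belonging to these modes therefore determine $c$ from $u$ and from its component $e\in\mathcal E$. Elliptic regularity gives $c\in W^{2,2}$.

Let $c_e$ be the solution for $u=0$, and let $\jmath e$ be the low part of $D_Bc_e$. The remaining equations have the Gram matrix of $\jmath$ as their matrix. So it suffices to show that $\jmath$ is injective.

If $\jmath e=0$, then $d^*D_Bc_e=0$. The solutions of this equation in $\operatorname{Lie}\mathcal G$ form a finite-dimensional space independent of $\Lambda_1$. The operator $D_B$ is injective on it, since $c=0$ at $x_0=T$. For large $\Lambda_1$ the low part of $D_B$ is injective on it as well. Thus $c_e=0$ and $e=0$. ■

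We fix $\Lambda_1$ and $\jmath$. On the lattice we impose the gauge condition
$$
\ell(A-B_a^0)=\ell(q),\tag{17}
$$
where the right side is computed in the continuum. It vanishes on the modes which are not low.

The Faddeev–Popov integral is the integral of $e^{-S/\hbar}$ over the slice (17) and over anticommuting $c,\bar c\in\operatorname{Lie}\mathcal G$, with $\gamma=\jmath\bar c$ and $\omega=0$. The rescalings by $Z_2$ and $Z_3$ only deform the gauge condition formally and give factors independent of the background. So this integral has the expansion $e^{-\Gamma_a(B)}$.

### 6.3 Reduction to finitely many modes

Fix $\bar l$, and let $\Lambda\ge\max(\Lambda_1,M)$. Write $A=B^0_a+\zeta$, so that
$$
S_2=S_2(B_a^0)+\tfrac12\langle\zeta,d^*d\zeta\rangle+\langle\jmath\bar c,dc\rangle .
$$
This form does not couple the low variables, including $\mathcal E$, to the others. On the others $\zeta$ is transverse, and the covariances are $\hbar\,\square^{-1}\Pi$ and $\hbar\,\square^{-1}d^*$.

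Split these covariances according to $1=\sigma+(1-\sigma)$, and integrate out the second part. What remains is the integral of $e^{-\Sigma_a/\hbar}$, with
$$
\Sigma_a=S_2(B^0_a)+\tfrac12\langle w,\sigma^{-1}d^*dw\rangle+\langle\jmath\bar c,\sigma^{-1}dc\rangle+V^\Lambda(B_a^0+w,\,c,\,\jmath\bar c,\,0).\tag{18}
$$
The variables range over the finitely many modes with $\sigma>0$, together with $\mathcal E$ for $c$ and $\bar c$. The field $w$ lies on the affine space $\ell(w)=\ell(q)$, which depends continuously on $a$, including at $a=0$. We have dropped a convergent Jacobian and a factor depending only on the lattice, $H$, $\Lambda$ and $\hbar$.

We shall expand (18) near $w=\sigma q$. The kernel of $\sigma$ is a sum of images of a Schwartz function of scale $1/\Lambda$. Hence
$$
\|B^0+\sigma q\|_\Lambda\le K/\Lambda,\qquad|B|_\Lambda\le K/\Lambda .
$$
By theorem 1 and (9), the series $\sum_nV^\Lambda_{l,n}(\phi)$, $l\le\bar l$, converge uniformly in $a$ for $\|\phi\|_\Lambda\le K^{-1}(\Lambda/M)^{-\epsilon}$. We fix $\Lambda$ so large that $B^0+\sigma q$ lies well inside this ball and inside that of lemma 8.

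By lemma 8, the integral over the second part has a nondegenerate critical point. Its Laplace coefficients are analytic in $\phi$, with Taylor coefficients $V^\Lambda_{l,n}$. So they equal the above series, which justifies (18) near $w=\sigma q$.

By theorem 2 and Cauchy's estimates, the coefficients $\Sigma_{a,l}$ of $\hbar^l$ converge there with all their derivatives. We denote the limits by $\Sigma_l$.

### 6.4 The critical point

In the continuum the Yang–Mills equation reads $I'(B)=-d^*dq$. Since $q$ is transverse and has vanishing tangential boundary values,
$$
-G\Pi I'(B)=(1-\sigma)q .
$$
So $\Phi=B$ is the solution of (11) for $\phi=B^0+\sigma q$. By (12), the derivative of $\Sigma_0$ at $w=\sigma q$ in a direction $v$ is $\langle d^*dq+I'(B),v\rangle=0$. Thus $\sigma q$ is a critical point.

*The Hessian is nondegenerate.* Let $v$ be in its kernel. Define $u$ by the linearization of (11),
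$$
u=v-G\Pi I''u,\qquad I''=I''(B).
$$
Then $u\in C^1$ has vanishing tangential boundary values, and $\ell(u)=0$. For all directions $v'$ we have
$$
\langle\sigma^{-1}d^*dv+I''u,\,v'\rangle=0 .
$$
If $e$ is a transverse mode which is not low, this gives
$$
\langle du,de\rangle=-\sigma\langle I''u,e\rangle-(1-\sigma)\langle I''u,e\rangle=-\langle I''u,e\rangle .
$$
The same equation holds for low $e$ with $\ell(e)=0$, since $u$ and $v$ have the same low part.

So the Yang–Mills Hessian pairs $u$ to zero with the kernel of $\ell$. By gauge invariance it also pairs $u$ to zero with every $D_Bc$, $c\in\operatorname{Lie}\mathcal G$. By lemma 11 these two spaces span everything. Definition 1 gives $u=D_Bc$, and $\ell(u)=0$ gives $u=0$. Hence $v=0$.

*The ghost matrix is invertible.* Let $c$ be in its kernel, and let $c'=c-Gd^*[B,c']$. By (12), $\langle\jmath\bar c,\sigma^{-1}dc+[B,c']\rangle=0$ for all $\bar c$. The same computation gives $\ell(D_Bc')=0$. By elliptic regularity and lemma 11, $c'=0$, and so $c=0$.

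### 6.5 The continuum limit

For small $a$, the implicit function theorem gives a locally unique critical point $w_a\to\sigma q$ of $\Sigma_{a,0}$. Its Hessian and ghost matrix have bounded inverses. Let $B_a$ solve (11) for $\phi=B^0_a+w_a$. Then $B_a\to B$ in $C^1$ by lemma 8.

The field $B_a$ is a critical point of $S_W$ on the slice (17). The Hessian on the slice and the Faddeev–Popov operator are invertible, because their inner blocks and their Schur complements are. So $U_a=\exp aB_a$ is a critical point of $S_W$, nondegenerate modulo $\mathcal G$.

Conversely, consider any critical points on the slice which tend to $B$ in the lattice $C^1$ norm. They solve (11) with $w=\sigma(A-B_a^0)$, and so they coincide with $B_a$ for small $a$. Hence $U_a$ depends neither on $\Lambda$ nor on $\bar l$.

For the backgrounds (10) we have $B_a^0=B$ and $q=0$. The links $\exp aB$ solve the lattice equations, since they commute and have constant plaquettes. Thus $U_a=\exp aB$.

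For $l\le\bar l$, consider the coefficient of $\hbar^{l-1}$ in the logarithm of the Laplace expansion of (18). It is a smooth function of finitely many derivatives of $\Sigma_{a,0},\dots,\Sigma_{a,l}$ at $w_a$, as long as the two matrices are invertible. It therefore converges.

For two backgrounds we use the same $\Lambda$, so that the background independent factor cancels. This proves a), since $\bar l$ was arbitrary.

For b), keep $\Lambda_1$, $\jmath$ and $\Lambda$ fixed near a given value of $\eta$. The fields $B^0_a$ and $q$ are smooth in $\eta$, and $B^0_a$ converges with all $\eta$-derivatives. The same then holds for (18), for $w_a$ and for the Laplace coefficients. ■

## Appendix A. Basic estimates

We use the following remark. Restrict a bulk measure to the configurations whose convex hull meets $\partial\widetilde{\mathcal M}$. A given configuration has at most $2(\operatorname{diam}/a+1)$ time translates of this kind, and $\operatorname{dist}\le\operatorname{diam}$ for them. Since $a\Lambda\le10$, the restriction is a surface measure, whose norm with exponent $r$ is at most $K$ times the bulk norm with exponent $r+1$. We call such contributions **straddling**.

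Deleting points, or moving them within the convex hull, does not increase $\operatorname{diam}$. It increases $\operatorname{dist}$ by at most $\operatorname{diam}$.

**Proof of Lemma 5.** *The bracket.* There are $nn'$ choices of the contracted legs $x,y$. The diameter of the joint configuration is at most the sum of the two diameters and $|x-y|$. So its weight is bounded by $K$ times the product of the two weights and a power of $1+\Lambda|x-y|$, which is absorbed by (5).

On $\mathcal M$ we use the sum over spatial periods to integrate the second vertex over all of $\widetilde{\mathcal M}^{n'}$. We then sum over the lattice translates of one vertex, keeping the other fixed. For a bulk measure this gives $K\Lambda^{-4}$ times its mass per unit volume. For a surface measure it gives $K\Lambda^{-3}$ times its mass per unit area.

If only one measure is a surface measure, we keep that one fixed. With the powers of $\Lambda$ in (5), this proves the bound for the bulk component and for all terms containing a surface measure.

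It remains to compare the contraction of two bulk measures on $\widetilde{\mathcal M}$ with the restriction of their contraction on $\mathbb R^4$. There are two differences. The first consists of the configurations in which $x$ or $y$ lies outside $\widetilde{\mathcal M}$, and it is straddling. The second contains $\dot P^\partial$, whose decay in $\operatorname{dist}(x,\partial\widetilde{\mathcal M})$ absorbs the weight and gives a factor $K/\Lambda$ from the integral over $x_0$. Both are surface measures with the required bound.

*The loop.* There are fewer than $n^2$ choices of the legs $x,y$. We multiply the measure by a derivative of the propagator and integrate out $x$ and $y$. By (5) this gives the bound for the bulk component and for the surface measures.

For a bulk measure on $\mathcal M$ there are three further terms. The straddling term and the term with $\dot P^\partial$ are treated as before. The third contains $\sum_{\mathbf n\ne0}\dot P(x-y+L\mathbf n)$. Apart from its dimensional factor, this sum is at most
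$$
K(1+\Lambda|x-y|)^{r+1}(\Lambda L)^{-r-1}.
$$
Regarding the term as a surface measure costs at most $K(\Lambda T)^{r+1}$. The powers of $\Lambda$ cancel, and the total weight has exponent $2r+1$. ■

**Proof of Lemma 6.** Lowering the scale from $\Lambda$ to $\Lambda'$ decreases the weights. It multiplies a bulk term by $(\Lambda'/\Lambda)^{[\tau\alpha]-4}$ and a surface term by $(\Lambda'/\Lambda)^{[\tau\alpha]-3}$. This proves the case $n\ge5$.

For $n\le4$ it suffices to rewrite $F$ as a relevant vertex plus bulk terms of dimension at least five and surface terms of dimension at least four. The new representation must have norm at most $K\|F\|_{\Lambda,r+6}$ at the scale $\Lambda$. We do this in three steps.

*Step 1.* In each bulk term of dimension at most four, Taylor expand all fields around $x_1$, with integral remainder of dimension five. Since $n\ge2$, no field acquires more than three derivatives. The cost is at most three powers of $\Lambda\operatorname{diam}$.

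The slab is convex, so the expansion is valid there as well. The restrictions of the old and the new representation differ by straddling terms, which we add to the surface measures.

*Step 2.* The Taylor polynomials are monomials $f(x)$ integrated against periodic measures $\nu$. On a half-open lattice cube $\mathsf C$,
$$
\int_{\mathsf C}f\,d\nu-\frac{\nu(\mathsf C)}{a^4}\int_{\mathsf C}f\,dx=\frac1{a^4}\int_{\mathsf C}\int_{\mathsf C}\int_0^1(x-y)\cdot\partial f\big(y+t(x-y)\big)\,dt\,d\nu(x)\,dy .
$$
The right side has one more derivative and a factor $O(a)=O(1/\Lambda)$. We iterate until dimension five is reached. The terms split off have constant coefficients.

The slab is a union of such cubes and of the hyperplane $x_0=T$. The contributions of this hyperplane are straddling.

*Step 3.* In each surface term of dimension at most three, including those just produced, expand the fields around the boundary point nearest to $x_1$, with remainder of dimension four. This costs at most two powers of the weight. Then apply step 2 on the three-dimensional boundary lattice.

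The terms with constant coefficients form $R$. Their norms do not increase when the scale is raised, and the remaining terms gain a factor $\Lambda'/\Lambda$ when it is lowered. In total at most six powers of the weight have been used. ■

## Appendix B. Abelian backgrounds

**Proposition 12.** For $T\ge L$ the backgrounds (10) are nondegenerate, with $H$ the diagonal subgroup.

**Proof.** The Hessian is
$$
\|d_Bu\|^2+2\int\sum_k(F_{0k},[u_0,u_k]),
$$
and it decomposes over matrix entries and spatial momenta. Let $u$ be in its kernel. After subtracting $D_Bc$, with $c$ vanishing on $\partial\mathcal M$, we may assume $d_B^*u=0$.

The diagonal part of $u$ is closed and has vanishing tangential boundary values. So it equals $dc$, with $c$ diagonal, constant at $x_0=0$ and zero at $x_0=T$. Thus $c\in\operatorname{Lie}\mathcal G$.

Consider an entry below the diagonal, with momentum $2\pi\mathbf n/L$. The spatial covariant derivatives act on it as multiplication by $i\mathbf k$, where
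$$
\mathbf k(x_0)=\frac{2\pi\mathbf n+\vartheta(x_0)(1,1,1)}L
$$
and $\vartheta$ is affine with values in $(0,2\pi)$. The field strength on this entry is $f=|\partial_0\mathbf k|<2\pi\sqrt3/(LT)$.

Split $\mathbf k$ into $k_\parallel$ along $(1,1,1)$ and a constant orthogonal part $\mathbf k_\perp$. The Weitzenböck formula has no boundary term, because $u_k=0$ on $\partial\mathcal M$. It bounds the Hessian from below by
$$
\|\nabla_Bu\|^2-2f\|u\|^2\ge(\mathbf k_\perp^2-2f)\|u\|^2 .
$$
If $\mathbf k_\perp\ne0$, then $\mathbf k_\perp^2\ge8\pi^2/(3L^2)>4\sqrt3\,\pi/(LT)>2f$. Hence this component of $u$ vanishes.

If $\mathbf k_\perp=0$, then $\mathbf n$ is a multiple of $(1,1,1)$, and $k_\parallel$ has no zero on $[0,T]$. The component solves a regular system of linear ordinary differential equations, so it is smooth. Subtracting $D_Bc$ with $c=u_\parallel/(ik_\parallel)$, which vanishes on the boundary, we obtain $u_\parallel=0$. The curvature term couples only $u_0$ to $u_\parallel$, so it drops out. The Hessian is then at least $\int k_\parallel^2|u|^2$. Hence this component is a pure gauge, and it vanishes because the original $u$ satisfied $d_B^*u=0$. ■
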